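# Hecke relations for the Herglotz function by counting lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radchenko and Zagier proved that the Herglotz function satisfies a functional equation for every Hecke operator. We give a short elementary proof of their theorem in full generality. It consists of counting the sublattices of $\mathbb Z^2$ that contain a given vector and evaluating one Riemann sum. The proof also gives an exact two-variable equation and the value of the additive constant.

## 1. Introduction

Let $\psi=\Gamma'/\Gamma$. For $x>0$, the Herglotz function and its modified version are
$$
F(x)=\sum_{p\ge1}\frac{\psi(px)-\log(px)}{p},\qquad
\mathcal F(x)=F(x)-F(1)+\frac{\pi^2}{12}\Big(x-2+\frac1x\Big)-\frac{\log^2x}{4}.
$$
The series converges because $\psi(t)-\log t=O(1/t)$. The Rogers dilogarithm $L(t)=\mathrm{Li}_2(t)+\frac12\log t\,\log(1-t)$ is continuous on $[0,1]$, vanishes at $0$, and satisfies Euler's relation $L(t)+L(1-t)=\pi^2/6$.

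Let $\mathcal M_n$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n\ge1$, modulo $\pm1$. Write $\gamma x=(ax+b)/(cx+d)$, and put
$$
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_n^\infty=\sum_{\substack{ad=n\\0\le b<d}}\begin{pmatrix}a&b\\0&d\end{pmatrix}\in\mathbb Q[\mathcal M_n].
$$
Following Choie and Zagier [CZ], an element $\widetilde T_n=\sum\nu_\gamma\gamma\in\mathbb Q[\mathcal M_n]$ *acts like the $n$-th Hecke operator on periods* if
$$
(1-S)\widetilde T_n=T_n^\infty(1-S)+(1-T)Y\quad\text{for some }Y\in\mathbb Q[\mathcal M_n].\tag{H}
$$
Set $\sigma(n)=\sum_{l\mid n}l$ and $A_n=\frac12\sum_{l\mid n}l\log(l^2/n)$.

The following is the main theorem of [RZ]. Its cases $n=2,4$ underlie that paper's evaluations at quadratic units.

**Theorem A** (Radchenko–Zagier [RZ, Theorem 2]). *Suppose that $\widetilde T_n$ satisfies* (H) *and that all its matrices have nonnegative entries. Then there is a constant $K$ such that, for all $x>0$,*
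$$
\sum_\gamma\nu_\gamma\mathcal F(\gamma x)-\sigma(n)\mathcal F(x)-\sum_{\gamma\infty\ne\infty}\nu_\gamma L\Big(\frac{\gamma x}{\gamma\infty}\Big)=A_n\log x+K .
$$

### Previous work

The proof in [RZ] has four stages.

1. Pole cancellation and Liouville's theorem give a criterion for a sum of cotangent products to be constant.
2. Two divisor-sum computations verify this criterion for Hecke operators, giving a cotangent identity [RZ, Theorem 1].
3. A Mellin transform and a Laurent expansion from [Z] turn that identity into an equation for $\mathcal F'$.
4. This equation is integrated using a dilogarithmic primitive for each matrix. A further use of (H) cancels the remaining squares of logarithms.

Choie and Kumar [CK] later proved Hecke relations for the period functions $\psi_s^+$ of Lewis and Zagier [LZ]. Banerjee and Mandal [BM] combined these with another pole-cancellation argument and the Eisenstein series of weight 2. They obtained equations for the derivatives of $F$ and its higher-order analogues, which corresponds to stage 3. I know of no earlier proof of Theorem A simpler than the original one.

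### What is new

We give a proof of Theorem A that needs none of these four stages. It uses no complex analysis or integral transform, never differentiates $\mathcal F$, and invokes (H) once. We prove the following exact identity, from which Theorem A follows on letting $y\to\infty$.

**Theorem B.** *For $0<x<y$ put $P(x,y)=\mathcal F(y)-\mathcal F(x)-L(1-x/y)$. Under the hypotheses of Theorem A,*
$$
\sum_\gamma\nu_\gamma P(\gamma x,\gamma y)=\sigma(n)P(x,y)+A_n\log\frac yx .
$$

Sections 2–4 contain the entire proof. Section 5 is a supplement. It determines $K$ for every $\widetilde T_n$ in Theorem A, which [RZ] does for one particular choice. It also reproves the cotangent identity by the same counting argument.

Several underlying ideas are classical. Decomposing lattice sums into cones goes back to Zagier [Z] and Shintani [Sh]. Giving the edges weight $\frac12$ appears in [So] and [LZ]. Sorting Hecke matrices by the lattices they span is the viewpoint of Merel [M]; see also [BCG] for cotangent products and modular symbols. Lemma 1 is the coefficientwise form of the cotangent identity for nonnegative matrices. Lemma 2 is a sharp-cutoff version of Zagier's limit formula [Z]. Both lemmas are proved here from scratch.

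## 2. Counting sublattices

Vectors are rows. Let $D=\mathbb Z_{\ge0}^2\setminus\{(0,0)\}$. Define $w:\mathbb Q^2\to\{0,\frac12,1\}$ to be $\frac12$ at the points of $D$ on the axes, $1$ at the other points of $D$, and $0$ outside $D$.

**Lemma 1.** *Under the hypotheses of Theorem A, for every $m\in D$,*
$$
\sum_\gamma\nu_\gamma\,w(m\gamma^{-1})=\sum_{l\mid n}l\,w(m/l).\tag{1}
$$

*Proof.* The slope of a nonzero vector $(c,d)$ is $d/c\in\mathbb Q\cup\{\infty\}$, where $\infty$ counts as the largest slope. Let $\varepsilon(t)$ be $-\frac12$, $0$ or $\frac12$ according as $t$ is less than, equal to, or greater than the slope of $m$. Define a linear form $\varphi$ on $\mathbb Q[\mathcal M_n]$ by
$$
\varphi(\gamma)=\begin{cases}\varepsilon(d/c)&\text{if } m\text{ lies in the row lattice }\mathbb Z^2\gamma,\\0&\text{otherwise.}\end{cases}
$$
We apply $\varphi$ to the three terms of (H).

*The term $(1-T)Y$.* The matrices $\gamma$ and $T\gamma$ have the same row lattice and the same bottom row. Hence $\varphi((1-T)Y)=0$.

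*The term $(1-S)\widetilde T_n$.* The matrix $S\gamma$ has the same row lattice as $\gamma$, and its bottom row is $(a,b)$. If $\gamma$ is nonnegative, then $b/a<d/c$. So $\varepsilon(d/c)-\varepsilon(b/a)$ is $1$, $\frac12$ or $0$ according as $m$ lies inside, on an edge of, or outside the cone spanned by the rows of $\gamma$. That is,
$$\varphi(\gamma)-\varphi(S\gamma)=w(m\gamma^{-1}).$$
Thus $\varphi((1-S)\widetilde T_n)$ is the left side of (1).

*The term $T_n^\infty(1-S)$.* By Hermite normal form, the row lattices of the matrices in $T_n^\infty$ run once through the sublattices of index $n$ in $\mathbb Z^2$. The same holds for $T_n^\infty S$, because $S$ permutes these sublattices. The bottom rows have slope $\infty$ in the first case and $0$ in the second. Therefore
$$\varphi(T_n^\infty(1-S))=r(m)\big(\varepsilon(\infty)-\varepsilon(0)\big)=r(m)\,w(m),$$
where $r(m)$ is the number of sublattices of index $n$ containing $m$.

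To compute $r(m)$, use an automorphism of $\mathbb Z^2$ to move $m$ to $(0,g)$, where $g$ is the gcd of its coordinates. The lattice spanned by $(a,b)$ and $(0,d)$ contains $(0,g)$ exactly when $d\mid g$, and there are $d$ choices of $b$. Hence $r(m)=\sum_{d\mid\gcd(n,g)}d$, and
$$
r(m)\,w(m)=\sum_{l\mid n}l\,w(m/l).\tag{2}
$$
This is the right side of (1). ∎

## 3. A Riemann sum

For $0<x<y$ define a quadratic form and a finite sum by
$$
Q_{x,y}(p,q)=\frac{(px+q)(py+q)}{y-x},\qquad
Z(x,y;X)=\sum_{\substack{m\in D\\Q_{x,y}(m)\le X}}\frac{w(m)}{Q_{x,y}(m)} .
$$
Let $C$ denote Euler's constant.

**Lemma 2.** *For fixed $0<x<y$, as $X\to\infty$,*
$$
Z(x,y;X)=P(x,y)+\Big(\tfrac12\log X+C\Big)\log\frac yx+o(1).
$$

*Proof.* Write $Q=Q_{x,y}$ and
$$
\lambda=\log\frac yx,\qquad
s=2\sinh\frac\lambda2=\frac{y-x}{\sqrt{xy}},\qquad
h=\sqrt{\frac{y-x}{X}},\qquad N=\frac sh .
$$
For $p\ge1$, we have $Q(p,0)\le X$ exactly when $p\le N$. So $Z=U-V+W$, where

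- $U$ is the sum of $1/Q(p,q)$ over all $1\le p\le N$ and $q\ge0$;
- $V$ is the part of $U$ with $Q(p,q)>X$;
- $W$ corrects the weights on the axes, adding half of the terms of the form $1/Q(0,q)$ and subtracting half of those of the form $1/Q(p,0)$, in the range $Q\le X$.

Since $\sum k^{-2}=\pi^2/6$,
$$
W=\frac{\pi^2}{12}\Big(y-x-\frac1x+\frac1y\Big)+o(1).\tag{3}
$$

For $U$, use the partial fraction decomposition
$$\frac1{Q(p,q)}=\frac1p\Big(\frac1{px+q}-\frac1{py+q}\Big).$$
The standard series for $\psi$ and the definition of $F$ give
$$
U=\sum_{1\le p\le N}\frac{\psi(py)-\psi(px)}p=F(y)-F(x)+\lambda(\log N+C)+o(1).\tag{4}
$$

For $V$, fix $1\le p\le N$ and let $t\ge0$ be the real number with $Q(p,t)=X$. The function $q\mapsto1/Q(p,q)$ is decreasing and equals $1/X$ at $q=t$. So its sum over the integers $q>t$ differs by at most $1/X$ from
$$
\int_t^\infty\frac{dq}{Q(p,q)}=\frac{\theta}{p},\qquad \theta=\log\frac{py+t}{px+t}.
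$$
Here
$$2\sinh\frac\theta2=\frac{p(y-x)}{\sqrt{(px+t)(py+t)}}=ph .$$
The total error is at most $N/X=O(X^{-1/2})$. Up to this error, $V$ is a Riemann sum of mesh $h$ for a continuous function on $[0,s]$:
$$
V=h\sum_{0<ph\le s}\frac{2\operatorname{arsinh}(ph/2)}{ph}+o(1)
=\int_0^s\frac{2\operatorname{arsinh}(u/2)}{u}\,du+o(1).
$$
The substitution $u=2\sinh(\theta/2)$ turns the integral into
$$
\int_0^\lambda\Big(\frac\theta2+\frac{\theta}{e^\theta-1}\Big)d\theta
=\frac{\lambda^2}4+\mathrm{Li}_2(1-e^{-\lambda}).
$$
Since $\log s=\frac\lambda2+\log(1-e^{-\lambda})$, the definition of $L$ gives
$$
V=L(1-x/y)+\frac\lambda2\log s+o(1).\tag{5}
$$

Finally, $N^2/s=X/\sqrt{xy}$, so
$$
\lambda\Big(\log N-\frac12\log s\Big)=\frac\lambda2\log X-\frac{\log^2y-\log^2x}{4}.
$$
Combining (3), (4) and (5) with the definition of $\mathcal F$ proves the lemma. ∎

## 4. Proof of the theorems

*Proof of Theorem B.* Let $\gamma\in\mathcal M_n$ be nonnegative. Then $D\gamma\subset D$ and $0<\gamma x<\gamma y$. The identities
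$$
p(ax+b)+q(cx+d)=(cx+d)(p\,\gamma x+q),\qquad
\gamma y-\gamma x=\frac{n(y-x)}{(cx+d)(cy+d)}
$$
show that $Q_{x,y}(k\gamma)=n\,Q_{\gamma x,\gamma y}(k)$ for every $k=(p,q)$.

Multiply (1) by $n/Q_{x,y}(m)$ and sum over the $m\in D$ with $Q_{x,y}(m)\le nX$. Substituting $m=k\gamma$ on the left and $m=lk$ on the right gives
$$
\sum_\gamma\nu_\gamma Z(\gamma x,\gamma y;X)
=\sum_{l\mid n}\frac nl\,Z\Big(x,y;\frac{nX}{l^2}\Big)
=\sum_{l\mid n}l\,Z\Big(x,y;\frac{l^2X}{n}\Big).
$$
By Lemma 2, each side has the form $\alpha+\beta(\frac12\log X+C)+o(1)$ with $\alpha,\beta$ independent of $X$. The two values of $\alpha$ must agree, so
$$
\sum_\gamma\nu_\gamma P(\gamma x,\gamma y)=\sum_{l\mid n}l\Big(P(x,y)+\frac12\log\frac{l^2}{n}\,\log\frac yx\Big).
$$
This is Theorem B. ∎

*Proof of Theorem A.* Put
$$
E(x)=\sum_\gamma\nu_\gamma\mathcal F(\gamma x)-\sigma(n)\mathcal F(x)-A_n\log x.
$$
By Euler's relation for $L$, Theorem B says that for $y>x>0$,
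$$
E(x)-\sum_\gamma\nu_\gamma L\Big(\frac{\gamma x}{\gamma y}\Big)+\sigma(n)L\Big(\frac xy\Big)
=E(y)-\frac{\pi^2}6\Big(\sum_\gamma\nu_\gamma-\sigma(n)\Big).\tag{6}
$$
Let $y\to\infty$. Since $L$ is continuous and $L(0)=0$, the left side tends to
$$E(x)-\sum_{\gamma\infty\ne\infty}\nu_\gamma L\Big(\frac{\gamma x}{\gamma\infty}\Big).$$
The right side does not involve $x$, so this limit is independent of $x$. ∎

## 5. Supplements

Nothing in this section is needed for Theorems A and B.

### The constant

**Proposition 3.** *The constant in Theorem A is*
$$
K=\sum_{\gamma:\,c\ne0}\nu_\gamma\Big(\mathcal F\Big(\frac ac\Big)-\frac{\pi^2}6\Big)
+\frac{\pi^2}{12}\sum_{\gamma:\,c=0}\nu_\gamma\frac bd
-\frac14\sum_{l\mid n}l\log^2\frac{l^2}n .
$$

*Proof.* For $l\mid n$, apply to (H) the linear form that is $1$ on matrices with bottom row $\pm(0,l)$ and $0$ on all others. Nonnegative matrices in $\mathcal M_n$ have $a>0$, so we obtain
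$$\sum_{\gamma:\,c=0,\ d=l}\nu_\gamma=l.\tag{7}$$
In particular, $\sum_\gamma\nu_\gamma-\sigma(n)=\sum_{c\ne0}\nu_\gamma$.

Now $K$ is the limit of the right side of (6). If $c\neq0$, then $\mathcal F(\gamma y)\to\mathcal F(a/c)$. If $c=0$, then, since $F(y)\to0$,
$$
\mathcal F(\gamma y)-\mathcal F(y)=\frac{\pi^2}{12}\Big(\Big(\frac n{d^2}-1\Big)y+\frac bd\Big)
+\frac12\log\frac{d^2}n\,\log y-\frac14\log^2\frac{d^2}n+o(1).
$$
Sum these with the weights $\nu_\gamma$ and use (7). The multiples of $y$ cancel, and the multiples of $\log y$ add up to $A_n\log y$. The remaining terms give the formula. ∎

For example, $\widetilde T_1=T+T'$ with $T'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ satisfies (H) with $Y=-1-ST-ST'$. Here $K=-\pi^2/12$, and we recover Zagier's three-term relation
$$
\mathcal F(x)-\mathcal F(x+1)-\mathcal F\Big(\frac x{x+1}\Big)=\frac{\pi^2}{12}-L\Big(\frac x{x+1}\Big).
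$$

### The cotangent identity

Put $\mathscr C(u,v)=\cot\pi u\,\cot\pi v+1$. Let $\chi(a,b)$ be the sign of $a+b$, or the sign of $b$ if $a+b=0$.

**Proposition 4** ([RZ, Theorem 1]). *Let $\widetilde T_n$ satisfy* (H)*, with entries of any sign. Then, as meromorphic functions on $\mathbb C^2$,*
$$
\sum_\gamma\nu_\gamma\,\mathscr C(au+bv,cu+dv)-\sum_{l\mid n}l\,\mathscr C(lu,lv)
=\sum_\gamma\nu_\gamma\big(1-\chi(a,b)\chi(c,d)\big).
$$

*Proof.* Choose an irrational $\xi>1$ so close to $1$ that $\eta(a,b)=\operatorname{sgn}(a+b\xi)$ agrees with $\chi$ on all rows occurring in $\widetilde T_n$. By analytic continuation we may assume $\operatorname{Im}u=1$ and $\operatorname{Im}v=\xi$. Write $z^{(p,q)}=e^{2\pi i(pu+qv)}$.

For $\gamma$ with rows $e_1,e_2$, put $\eta_1=\eta(e_1)$ and $\eta_2=\eta(e_2)$. Expanding both cotangents in geometric series gives the absolutely convergent expansion
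$$
\mathscr C(au+bv,cu+dv)=1-\eta_1\eta_2-4\eta_1\eta_2\sum_{(j,k)\in D}w(j,k)\,z^{j\eta_1e_1+k\eta_2e_2}.\tag{8}
$$
The constant terms give the asserted right side. It remains to show that the coefficient of $z^m$ vanishes for each $m=(p,q)\in\mathbb Z^2$ with $\eta(m)=1$.

Define $\varphi(\gamma)=\frac12\eta_2\operatorname{sgn}\det(m,e_2)$ if $m\in\mathbb Z^2\gamma$, and $\varphi(\gamma)=0$ otherwise. This is well defined on $\mathcal M_n$, and $\varphi(T\gamma)=\varphi(\gamma)$. If $m=j\eta_1e_1+k\eta_2e_2$ with $j,k\in\mathbb Z$, then at least one of $j,k$ is positive. Hence
$$
\varphi(\gamma)-\varphi(S\gamma)=\tfrac12\eta_1\eta_2(\operatorname{sgn}j+\operatorname{sgn}k)=\eta_1\eta_2\,w(j,k).
$$
So the coefficient of $z^m$ in (8) is $-4\varphi((1-S)\gamma)$. As in Lemma 1, (H) gives
$$
\varphi((1-S)\widetilde T_n)=\varphi(T_n^\infty(1-S))=\tfrac12r(m)(\operatorname{sgn}p+\operatorname{sgn}q)=r(m)w(m).
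$$
Equation (2) also holds for $m\notin D$, where both sides are zero. It shows that $-4r(m)w(m)$ is the coefficient of $z^m$ in $\sum_{l\mid n}l\,\mathscr C(lu,lv)$, so the two contributions cancel. ∎
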